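\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp comparison bounds for hybrid Gibbs chains\\ under arbitrary scans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
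\maketitle

\begin{abstract}
A hybrid Gibbs sampler, such as Metropolis-within-Gibbs, replaces draws from conditional distributions by steps of Markov chains. The cost of this replacement is understood for the random scan and for two components. For the deterministic scan with $n$ components, the known comparisons lose a factor of order $n^2$. We prove that the cost does not depend on $n$. If the inner chains have $L^2$ norm at most $C<1$, then for every target and every scan, the spectral gaps of the exact and hybrid samplers agree within the factor $(1+C)/(1-C)$, and so do the variances of all their ergodic averages, of any length. The inner chains need not be reversible, and the factor is optimal in both directions. The same bounds hold for any two families of positive semi-definite kernels with comparable Dirichlet forms, so Dirichlet form comparison extends to arbitrary products of kernels. The proof places the two samplers in a holomorphic family of contractions. For deterministic scans we also replace the uniform bound on the inner chains by an average or a quantile of their relaxation times, and we prove an analogue for relative entropy. The results are applied to random-walk Metropolis within Gibbs, blocked updates, and spin systems.

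\medskip
\noindent\emph{MSC:} 60J05, 60J22.\\
\emph{Keywords:} asymptotic variance, convergence rate, deterministic scan, Harnack inequality, Metropolis-within-Gibbs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Gibbs sampler updates one block of variables at a time by drawing from its conditional distribution. When such a draw is unavailable, it is commonly replaced by one step of a Markov chain that preserves the conditional distribution. The result is called a hybrid Gibbs sampler \cite{RR97}, and Metropolis-within-Gibbs is the standard example. The basic question about these algorithms is how much efficiency the replacement costs.

Qin, Ju and Wang \cite{QJW} answered this question for the random scan. If the inner chains are reversible with $L^2$ norm at most $C$, then the spectral gap of the hybrid sampler is between $1-C$ and $1+C$ times that of the exact sampler. Their proof rests on the fact that the Dirichlet form of a mixture of kernels is the mixture of their Dirichlet forms. Most implementations, however, visit the blocks in a fixed order. The transition kernel is then a non-reversible product of operators that do not commute, and there is no such relation. With more than two blocks, the best comparison that we know passes through the random scan and loses a factor of order $n^2$, where $n$ is the number of blocks \cite{KJQ,Kwon}.

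This article gives a sharp answer for every scan. The exact and hybrid samplers have the same spectral gap, and the same variance for every ergodic average, up to the factor
\[
\Lambda=\frac{1+C}{1-C}.
\]
This is already the factor by which a single inner chain can differ from independent sampling. Composing any number of updates in any order does not increase it. A bound for an exact Gibbs sampler therefore transfers to its hybrid version with no loss in the dimension. The theorem also holds when neither sampler is exact. It compares arbitrary products of positive semi-definite kernels under a two-sided comparison of the Dirichlet forms of the factors.

For deterministic scans we go further in two directions. First, we dispense with the uniform bound $C<1$, a restriction singled out in \cite[Section 7]{QJW}. Second, we compare the samplers in relative entropy, which gives mixing bounds from the worst starting point.

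Section~\ref{sec:examples} contains three examples.
\begin{itemize}[leftmargin=*]
\item For any target with smooth, strictly log-concave one-dimensional conditionals, well-tuned random-walk Metropolis within Gibbs is as efficient as the exact sampler with the same scan, up to a universal constant.
\item A blocked scan and the corresponding single-site scan are comparable as soon as a single-site sweep contracts within each block. Here the inner kernels are non-reversible.
\item For any distribution on $\{1,\dots,q\}^n$, the Metropolis and heat-bath scans have gaps and variances within a factor $2q-1$ of each other. The worst-case mixing time of the former is bounded by the uniform mixing time of the latter, up to a factor whose order in $n$ is optimal.
\end{itemize}

We now place these results in the literature. Qualitative comparisons between exact and hybrid samplers appear in \cite{RR97,QJ}. For the random scan, quantitative comparisons are available for spectral gaps \cite{QJW}, conductance \cite{ARZ} and entropy \cite{ALZ}. For two components, see \cite{ALV,QJW} on data augmentation, and Gao, Roberts and Wang \cite{GRW} on weak Poincar\'e inequalities. Different scans of the exact sampler are compared in \cite{CLM,GM}. Kwon, Jones and Qin \cite{KJQ} extended these comparisons to hybrid samplers with reversible inner kernels, and Kwon \cite{Kwon} found their sharp orders. Write $\eta$ and $\hat\eta$ for the gaps of the exact and hybrid deterministic scans. Theorems 1.1 and 1.2 of \cite{Kwon}, combined with \cite{QJW}, give
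\begin{equation}\label{eq:previous}
\hat\eta\ \ge\ \frac{(1-C)^2}{16\,n^2}\,\eta .
\end{equation}
Each of the two changes of scan in this argument can cost a factor of order $n$ \cite{Kwon}. We obtain $\eta/\Lambda\le\hat\eta\le\Lambda\eta$. For a single reversible kernel, Dirichlet form comparison is a standard tool \cite{DSC}. Variance orderings of Peskun type have been extended to the alternation of two reversible kernels \cite{MDO,AL}. We know of no comparison of variances for longer products with a constant independent of their length.

Several ideas come from other areas. Holomorphic families of contractions and Harnack inequalities between them are classical in operator theory; see \cite{BST} and its references. Products of inexact projections arise in subspace correction methods. There, the identity of Xu and Zikatanov \cite{XZ} expresses the norm of one sweep variationally, and it offers another route to one-sweep estimates. Section~\ref{sec:nonuniform} uses a discrete forward--backward martingale decomposition in the manner of Lyons and Zheng \cite{LZ}. Section~\ref{sec:entropy} uses the duality between hypercontractivity and entropy inequalities \cite{AG,CC}.

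Section~\ref{sec:overview} describes the samplers and summarizes the results, and Section~\ref{sec:prelim} collects preliminaries. The main theorem is proved in Section~\ref{sec:main}. Sections~\ref{sec:nonuniform} and~\ref{sec:entropy} contain the two extensions. Examples and a discussion follow in Sections~\ref{sec:examples} and~\ref{sec:discussion}. Three auxiliary proofs are given in the Appendix.

\section{Overview}\label{sec:overview}

\subsection{Gibbs and hybrid Gibbs samplers}

Let $\Pi$ be a probability measure on a Polish space $\X$. For $i=1,\dots,n$, let $\psi_i$ be a measurable map from $\X$ to a Polish space $\Y_i$. Let $\Pi_{i,y}$ be the conditional distribution of $X\sim\Pi$ given $\psi_i(X)=y$. In the usual Gibbs sampler, $\X$ is a product of $n$ spaces and $\psi_i(x)=x_{-i}$ is $x$ with its $i$th coordinate removed. Other choices give updates of possibly overlapping blocks.

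For each $i$ and $y$, let $Q_{i,y}$ be a Markov transition kernel (Mtk) on $\X$ that leaves $\Pi_{i,y}$ invariant, with $(x,y)\mapsto Q_{i,y}(x,A)$ measurable for each Borel set $A$. We call $Q_{i,y}$ an \emph{inner kernel}. It is not assumed to be reversible. The $i$th exact and hybrid updates are
\[
P_i(x,\cdot)=\Pi_{i,\psi_i(x)}(\cdot),\qquad
\hat P_i(x,\cdot)=Q_{i,\psi_i(x)}(x,\cdot).
\]
A \emph{word} is a finite sequence $w=(i_1,\dots,i_N)$ of indices. We write $P_w=P_{i_1}\cdots P_{i_N}$ and $\hat P_w=\hat P_{i_1}\cdots\hat P_{i_N}$. A \emph{scan} is a finitely supported probability distribution $p$ on words. It defines the exact and hybrid samplers
\begin{equation}\label{eq:scan}
T=\sum_w p(w)P_w,\qquad \hat T=\sum_w p(w)\hat P_w .
\end{equation}
The deterministic scan is the point mass at $(1,\dots,n)$. The random scan is supported on words of length one. Forward--backward sweeps and sweeps in a random order are also scans. If $(T,\hat T)$ comes from a scan, then so does $(T^k,\hat T^k)$ for every $k\ge1$.

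\subsection{Summary of results}

Write $\|K\|$ for the norm of a Markov operator $K$ on square-integrable functions of mean zero, and $\var_K(f)$ for the asymptotic variance of $f$. Suppose that $\|Q_{i,y}\|\le C<1$ for all $i$ and $y$. Our main result implies that, for every scan,
\begin{equation}\label{eq:summary}
\Lambda^{-1}\le\frac{1-\|\hat T\|}{1-\|T\|}\le\Lambda,
\qquad
\Lambda^{-1}\le\frac{\var_{\hat T}(f)}{\var_T(f)}\le\Lambda ,
\end{equation}
whenever the ratios are defined. The variance bound holds at every finite run length, and it needs no ergodicity assumption. None of the four constants can be improved.

Now drop the uniform bound, and let $\tau_i=(1+\|Q_{i,y}\|)/(1-\|Q_{i,y}\|)$ depend on $y$. For the deterministic scan, the variance ratio in \eqref{eq:summary} is at most a weighted \emph{average} of the $\tau_i$. The weights depend only on $f$ and the exact sampler. The ratio of warm-start mixing times is controlled by a \emph{quantile} of the $\tau_i$.

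Finally, suppose that the inner kernels contract relative entropy by a factor $\theta$, and that an exact sweep is hypercontractive with parameter $r$. Then the hybrid sweep contracts relative entropy by the factor $(r+\theta)/(1+r\theta)$, whatever the number of updates.

\section{Preliminaries}\label{sec:prelim}

Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Pi)$, and let $L^2_0(\Pi)$ be the subspace of functions with $\Pi f=0$. A $\Pi$-invariant Mtk $K$ acts as a contraction on $L_0^2(\Pi)$. We denote its norm on this space by $\|K\|$ and call $1-\|K\|$ its spectral gap. Likewise, $\|Q_{i,y}\|$ is the norm on $L^2_0(\Pi_{i,y})$. For a non-reversible chain, the norm of one step may understate the speed of convergence. We therefore also use the relaxation time
\[
\trel(K)=\inf\{k\ge1:\ \|K^k\|\le1/2\}.
\]
The Dirichlet form and the dissipation of $f\in L^2(\Pi)$ are
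\[
\Dir_K(f)=\ip{f}{(I-K)f},\qquad D_K(f)=\|f\|^2-\|Kf\|^2 .
\]
We call $K$ positive semi-definite if it is reversible and $\ip{f}{Kf}\ge0$ for all $f$. If $(X_j)$ is a stationary chain with Mtk $K$, we put
\[
\var_K(f)=\limsup_{k\to\infty}\frac1k\var\Big[\sum_{j=1}^kf(X_j)\Big]\in[0,\infty].
\]

For almost every $y$, the measure $\Pi_{i,y}$ is carried by $\{\psi_i=y\}$. Hence, if $X\sim\Pi$ and $X'\sim\hat P_i(X,\cdot)$, then $X'\sim\Pi$ and $\psi_i(X')=\psi_i(X)$ almost surely. The operator $P_i$ is the orthogonal projection onto the functions of $\psi_i$, and
\begin{equation}\label{eq:commute}
P_i\hat P_i=\hat P_iP_i=P_i .
\end{equation}
Let $\gamma_i:\Y_i\to[0,1]$ be measurable with $\|Q_{i,y}\|\le\gamma_i(y)$ for almost every $y$. We regard $\gamma_i$ as a function on $\X$ through $\psi_i$. Conditioning on $\psi_i$ gives
\begin{equation}\label{eq:fibre}
P_i\big[(\hat P_ie)^2\big]\le\gamma_i^2\,P_i(e^2)\qquad\text{whenever }e\in L^2(\Pi)\text{ and }P_ie=0 .
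\end{equation}

For $a\in[0,1]$ and $C\in[0,1)$, let $a\oplus C=(a+C)/(1+aC)$. This is increasing in $a$. With $\Lambda=(1+C)/(1-C)$,
\begin{equation}\label{eq:oplus}
1-a\oplus C=\frac{(1-a)(1-C)}{1+aC}\ge\frac{1-a}{\Lambda},\qquad
1-(a\oplus C)^2=\frac{(1-a^2)(1-C^2)}{(1+aC)^2}\ge\frac{1-a^2}{\Lambda}.
\end{equation}
We use two classical facts about a holomorphic function $u$ on the open unit disc $\mathbb D$. If $|u|\le1$, the Schwarz--Pick lemma gives $|u(C)|\le|u(0)|\oplus C$. If $\operatorname{Re}u\ge0$, Harnack's inequality gives
$\Lambda^{-1}\operatorname{Re}u(0)\le\operatorname{Re}u(C)\le\Lambda\operatorname{Re}u(0)$.

\section{Chains with arbitrary scans}\label{sec:main}

Fix $C\in[0,1)$. We say that a pair $(K,\hat K)$ of $\Pi$-invariant Mtks is \emph{$C$-close} if one of the following holds.
\begin{itemize}
\item[(A)] $K=P_i$ and $\hat K=\hat P_i$ for some $i$, and $\|Q_{i,y}\|\le C$ for almost every $y$.
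\item[(B)] $K$ and $\hat K$ are positive semi-definite, and for all $f\in L^2_0(\Pi)$,
\[
(1-C)\,\Dir_K(f)\le\Dir_{\hat K}(f)\le(1-C)^{-1}\,\Dir_K(f).
\]
\end{itemize}
Condition (B) involves no Gibbs structure and no spectral gap. In this section, $(K_i,\hat K_i)$, $i=1,\dots,n$, are $C$-close pairs. A scan defines $T$ and $\hat T$ by \eqref{eq:scan}, with $K_i,\hat K_i$ in place of $P_i,\hat P_i$.

\begin{theorem}\label{thm:main}
Let $\Lambda=(1+C)/(1-C)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every scan and every $f\in L_0^2(\Pi)$ with $\|f\|=1$,
\[
\|\hat Tf\|\le\|Tf\|\oplus C,\qquad \|Tf\|\le\|\hat Tf\|\oplus C .
\]
\item Let $(T_t,\hat T_t)$, $t=1,\dots,N$, come from any $N$ scans. Let $(X_t)$ and $(\hat X_t)$ be Markov chains started from $\Pi$ whose $t$th transitions are $T_t$ and $\hat T_t$. Then, for all $f_0,\dots,f_N\in L^2(\Pi)$,
\[
\Lambda^{-1}\var\Big[\sum_{t=0}^Nf_t(X_t)\Big]\le
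\var\Big[\sum_{t=0}^Nf_t(\hat X_t)\Big]\le
\Lambda\var\Big[\sum_{t=0}^Nf_t(X_t)\Big].
\]
\end{enumerate}
\end{theorem}

The idea is to express closeness in a form that survives both mixing and composition. Let $\mathcal H$ be the complexification of $L^2_0(\Pi)$, with inner product linear in the first argument. Real operators extend to $\mathcal H$ with the same norm.

\begin{lemma}\label{lem:disc}
Suppose that $C>0$ and that $(K,\hat K)$ is $C$-close. Then there is a holomorphic map $F$ from $\mathbb D$ to the bounded operators on $\mathcal H$ such that
\begin{equation}\label{eq:disc}
F(0)=K,\qquad F(C)=\hat K,\qquad \|F(z)\|\le1\quad\text{for all }z\in\mathbb D .
\end{equation}
\end{lemma}

\begin{proof}
Under (A), let $F(z)=P_i+(z/C)(\hat P_i-P_i)$. For $f\in\mathcal H$, put $e=f-P_if$. By \eqref{eq:commute}, $F(z)f=P_if+(z/C)\hat P_ie$, and the two terms are orthogonal. By \eqref{eq:fibre}, $\|\hat P_ie\|\le C\|e\|$. Thus $\|F(z)f\|^2\le\|P_if\|^2+\|e\|^2=\|f\|^2$.

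Under (B), put $a=1-C$ and $\phi(x)=x/(2-x)=2/(2-x)-1$. Define the positive semi-definite operators
\[
A=\phi(I-K)=(I-K)(I+K)^{-1},\qquad \hat A=\phi(I-\hat K).
\]
Inversion reverses the order of positive invertible operators. Hence $I-\hat K\succeq a(I-K)$ implies $\hat A\succeq\phi(a(I-K))$. For $x\in[0,1]$,
\[
(2-a)(2-x)-(2-ax)=2(1-a)(1-x)\ge0,
\]
so $\phi(ax)\ge\phi(x)\,a/(2-a)=\phi(x)/\Lambda$. Therefore $\hat A\succeq A/\Lambda$, and by symmetry $A\succeq\hat A/\Lambda$. It follows that
\[
B_1=\frac{\hat A-\Lambda^{-1}A}{\Lambda-\Lambda^{-1}},\qquad
B_2=\frac{\Lambda A-\hat A}{\Lambda-\Lambda^{-1}}
\]
are positive semi-definite. They satisfy $B_1+B_2=A$ and $\Lambda B_1+\Lambda^{-1}B_2=\hat A$. Set
\[
A(z)=\frac{1+z}{1-z}\,B_1+\frac{1-z}{1+z}\,B_2,\qquad z\in\mathbb D .
\]
Then $A(0)=A$ and $A(C)=\hat A$. Both coefficients have positive real part, so $\operatorname{Re}\ip{A(z)f}{f}\ge0$ for all $f$. Consequently $I+A(z)$ is invertible, and $\|(I-A(z))f\|\le\|(I+A(z))f\|$. The map $F(z)=(I-A(z))(I+A(z))^{-1}$ satisfies \eqref{eq:disc}.
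\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C=0$, then $K_i=\hat K_i$ as operators, so assume $C>0$. Products and convex combinations of holomorphic families of contractions are again such families. By Lemma~\ref{lem:disc}, every pair $(T,\hat T)$ that comes from a scan therefore admits a map $F$ as in \eqref{eq:disc}, \emph{with the same $C$}.

(a) For a unit vector $g\in L_0^2(\Pi)$, apply the Schwarz--Pick lemma to $z\mapsto\ip{F(z)f}{g}$. This gives $|\ip{\hat Tf}{g}|\le\|Tf\|\oplus C$. Taking the supremum over $g$ proves the first inequality. The automorphism $z\mapsto(C-z)/(1-Cz)$ of $\mathbb D$ exchanges $0$ and $C$. Composing $F$ with it gives the second inequality.

(b) We may assume that $\Pi f_t=0$ for all $t$. Let $F_t$ be the map associated with $(T_t,\hat T_t)$, and define the holomorphic function
\[
V(z)=\sum_{t=0}^N\|f_t\|^2+2\sum_{0\le s<t\le N}\ip{F_{s+1}(z)\cdots F_t(z)f_t}{f_s}.
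\]
The two variances to be compared are $V(0)$ and $V(C)$. Fix $z$, and put $h_N=f_N$ and $h_{t-1}=f_{t-1}+F_t(z)h_t$. Then
\[
\|h_{t-1}\|^2=\|f_{t-1}\|^2+2\operatorname{Re}\ip{F_t(z)h_t}{f_{t-1}}+\|F_t(z)h_t\|^2 .
\]
Summing over $t=1,\dots,N$ and adding $\|h_N\|^2=\|f_N\|^2$ yields
\[
\operatorname{Re}V(z)=\|h_0\|^2+\sum_{t=1}^N\big(\|h_t\|^2-\|F_t(z)h_t\|^2\big)\ge0 .
\]
Harnack's inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
For every scan, every $k\ge1$ and every $f\in L^2_0(\Pi)$,
\begin{gather*}
1-\|\hat T^k\|\ge\Lambda^{-1}(1-\|T^k\|),\qquad
D_{\hat T^k}(f)\ge\Lambda^{-1}D_{T^k}(f),\\
\trel(\hat T)\le\frac{4}{1-C}\,\trel(T),\qquad
\var_{\hat T}(f)\le\Lambda\var_T(f).
\end{gather*}
The same four inequalities hold with $T$ and $\hat T$ interchanged.
\end{corollary}

\begin{proof}
The first two follow from \eqref{eq:oplus} and Theorem~\ref{thm:main}(a), applied to $(T^k,\hat T^k)$. If $\|T^k\|\le1/2$, then $\|\hat T^k\|\le\frac12\oplus C\le1-(1-C)/3$. Hence $\|\hat T^{k\ell}\|\le1/2$ for $\ell=\lceil3\log2/(1-C)\rceil\le4/(1-C)$. The last inequality follows from Theorem~\ref{thm:main}(b).
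\end{proof}

Taking each $T_t$ to be a single update shows that the variance comparison also covers estimators that use the intermediate states of a sweep.

For the random scan with reversible inner kernels, the constants in \cite{QJW} are better than ours. For the deterministic scan, ours are optimal. The following is proved in Appendix~\ref{app:sharp}.

\begin{proposition}\label{pro:sharp}
Let $C\in(0,1)$, and consider the deterministic scan over the coordinates of $\R^n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every nondegenerate Gaussian target and every nonzero linear $f$, each of the values $\Lambda$ and $\Lambda^{-1}$ is attained by $\var_{\hat T}(f)/\var_T(f)$ for some reversible inner kernels of norm $C$.
\item Each of the values $\Lambda$ and $\Lambda^{-1}$ is the limit of $(1-\|\hat T\|)/(1-\|T\|)$ along a sequence of Gaussian targets, with positive semi-definite inner kernels of norm $C$.
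\end{enumerate}
\end{proposition}

\begin{remark}
Positive semi-definite inner kernels satisfy $\Dir_{\hat P_i}\le\Dir_{P_i}$, so they never increase the gap of a random scan \cite{QJW}. By part (b), they can increase the gap of a deterministic scan by an arbitrarily large factor. A lower bound on the gap of a product thus needs both inequalities in (B). This is an essential difference from the comparison of single kernels.
\end{remark}

\section{Inner kernels without a uniform gap}\label{sec:nonuniform}

We return to the updates $P_i$ and $\hat P_i$. With $\gamma_i$ as in \eqref{eq:fibre}, define the local relaxation time
\[
\tau_i=\frac{1+\gamma_i}{1-\gamma_i}\in[1,\infty].
\]
It is a function on $\X$ that depends only on $\psi_i$. We use the convention $\infty\cdot0=0$.

\subsection{Variances}

Fix a word $(i_1,\dots,i_N)$ and functions $f_0,\dots,f_N\in L^2_0(\Pi)$. Let $(X_t)$ and $(\hat X_t)$ be chains started from $\Pi$ whose $t$th transitions are $P_{i_t}$ and $\hat P_{i_t}$. Put $S=\sum_tf_t(X_t)$ and $\hat S=\sum_tf_t(\hat X_t)$. Using only the exact updates, define
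\begin{alignat*}{3}
h_N&=f_N,\qquad& h_{t-1}&=f_{t-1}+P_{i_t}h_t,\qquad& m_t&=(I-P_{i_t})h_t,\\
g_0&=f_0,& g_t&=f_t+P_{i_t}g_{t-1},& \tilde m_t&=(I-P_{i_t})g_{t-1}.
\end{alignat*}

\begin{theorem}\label{thm:average}
With this notation,
\begin{align}
2\var(S)&=\|h_0\|^2+\|g_N\|^2+\sum_{t=1}^N\Pi\big(m_t^2+\tilde m_t^2\big),\label{eq:exactvar}\\
2\var(\hat S)&\le\|h_0\|^2+\|g_N\|^2+\sum_{t=1}^N\Pi\big[\tau_{i_t}(m_t^2+\tilde m_t^2)\big].\label{eq:hybridvar}
\end{align}
\end{theorem}

\begin{proof}
Along any path with $\psi_{i_t}(x_t)=\psi_{i_t}(x_{t-1})$ for all $t$, telescoping gives
\begin{equation}\label{eq:path}
\sum_{t=0}^Nf_t(x_t)=h_0(x_0)+\sum_{t=1}^Nm_t(x_t)=g_N(x_N)+\sum_{t=1}^N\tilde m_t(x_{t-1}).
\end{equation}
Both chains follow such paths almost surely. For the exact chain, the two expressions are a forward and a backward martingale decomposition, because each $P_i$ is reversible. Adding their variances gives \eqref{eq:exactvar}.

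For the hybrid chain, define functions $u_t$ and random variables $W_t$ by
\[
u_t(\hat X_t)=\E[\hat S\mid\hat X_t],\qquad W_t=\E[\hat S\mid\hat X_{t-1},\hat X_t].
\]
By the Markov property, the variables $\Delta_t=W_t-u_{t-1}(\hat X_{t-1})$ are martingale differences. Moreover, $\E[\hat S\Delta_t]=\E\Delta_t^2=\E W_t^2-\|u_{t-1}\|^2$. Bessel's inequality gives $\E\hat S^2\ge\|u_0\|^2+\sum_t\E\Delta_t^2$, which can be written as
\begin{equation}\label{eq:bessel}
2\,\E\hat S^2\ge\|u_0\|^2+\|u_N\|^2+\sum_{t=1}^N\big(2\,\E W_t^2-\|u_{t-1}\|^2-\|u_t\|^2\big).
\end{equation}

Fix $t$ and write $i=i_t$. Since $\psi_i(\hat X_{t-1})=\psi_i(\hat X_t)$, the functions $P_iu_{t-1}$ and $P_iu_t$ coincide. Call this function $c$, and put $a_t=u_{t-1}-c$ and $b_t=u_t-c$. Let
\[
a=\frac{a_t}{1+\gamma_i},\qquad b=\frac{b_t}{1+\gamma_i},\qquad
Z=c(\hat X_t)+a(\hat X_{t-1})+b(\hat X_t),
\]
and let $J=\|c\|^2+\Pi[(a_t^2+b_t^2)/(1+\gamma_i)]$. As $\gamma_i$ depends only on $\psi_i$, we have $P_ia=P_ib=0$, and so $\E[W_tZ]=J$. By \eqref{eq:fibre} and the conditional Cauchy--Schwarz inequality, $2\ip{a}{\hat P_ib}\le\Pi[\gamma_i(a^2+b^2)]$. Hence
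\[
\E Z^2=\|c\|^2+\|a\|^2+\|b\|^2+2\ip{a}{\hat P_ib}\le J .
\]
It follows that $\E W_t^2\ge2\,\E[W_tZ]-\E Z^2\ge J$. Since $2/(1+\gamma_i)-1=1/\tau_i$, inequality \eqref{eq:bessel} yields
\begin{equation}\label{eq:action}
2\,\E\hat S^2\ge\|u_0\|^2+\|u_N\|^2+\sum_{t=1}^N\Pi\big[(a_t^2+b_t^2)/\tau_{i_t}\big].
\end{equation}

Now add the two expressions for $\hat S$ in \eqref{eq:path}, multiply by $\hat S$, and take expectations. Because $P_{i_t}m_t=P_{i_t}\tilde m_t=0$,
\[
2\,\E\hat S^2=\ip{h_0}{u_0}+\ip{g_N}{u_N}+\sum_{t=1}^N\big(\ip{m_t}{b_t}+\ip{\tilde m_t}{a_t}\big).
\]
Let $B$ be the right side of \eqref{eq:hybridvar}, which we may assume finite. The Cauchy--Schwarz inequality with weights $\tau_{i_t}$, together with \eqref{eq:action}, gives $2\,\E\hat S^2\le B^{1/2}(2\,\E\hat S^2)^{1/2}$. This is \eqref{eq:hybridvar}.
\end{proof}

\begin{corollary}\label{cor:average}
Let $T=P_1\cdots P_n$ and $\hat T=\hat P_1\cdots\hat P_n$, and suppose that $\trel(T)<\infty$. For $f\in L^2_0(\Pi)$, put $h=\sum_{k\ge0}T^kf$ and $g=\sum_{k\ge0}(T^*)^kf$, and define
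\[
\rho_i=\tfrac12\big[(I-P_i)P_{i+1}\cdots P_nh\big]^2+\tfrac12\big[(I-P_i)P_{i-1}\cdots P_1g\big]^2 .
\]
Then
\[
\var_T(f)=\sum_{i=1}^n\Pi(\rho_i),\qquad \var_{\hat T}(f)\le\sum_{i=1}^n\Pi(\tau_i\rho_i).
\]
In particular, $\var_{\hat T}(f)<\infty$ if, for some $q\in(2,\infty)$, $f\in L^q(\Pi)$ and each $\tau_i\in L^{q/(q-2)}(\Pi)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:average} to the word $(1,\dots,n)$ repeated $k$ times. Take $f_0=g$, $f_{kn}=h$, $f_{jn}=f$ for $0<j<k$, and $f_t=0$ otherwise. Since $h=f+Th$ and $g=f+T^*g$, we have $m_t^2+\tilde m_t^2=2\rho_{i_t}$ for all $t$. The functions $h_0$ and $g_N$ do not depend on $k$. Also, $S$ and $\hat S$ differ from the corresponding sums of $f$ over $k$ sweeps by terms that are bounded in $L^2$. Divide by $k$ and let $k\to\infty$.

The operators $T^k-\Pi$ and $(T^*)^k-\Pi$ have norm at most $2$ on $L^\infty(\Pi)$, and their norms on $L^2(\Pi)$ decay geometrically. By Riesz--Thorin interpolation, their norms on $L^q(\Pi)$ also decay geometrically. So $f\in L^q(\Pi)$ implies $\rho_i\in L^{q/2}(\Pi)$, and the last claim follows from H\"older's inequality.
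\end{proof}

\subsection{Mixing from a warm start}

Let $\osc(f)$ be the essential oscillation of $f$. Suppose that for some $s\ge1$ there are numbers $\beta_i(s)\ge0$ such that, for all bounded $f$ and all $i$,
\begin{equation}\label{eq:wpi}
\|(I-P_i)f\|^2\le s\,D_{\hat P_i}(f)+\beta_i(s)\osc(f)^2 .
\end{equation}
This is a weak Poincar\'e inequality in the sense of \cite{ALPW}. It always holds with
\[
\beta_i(s)=\tfrac14\,\Pi(\tau_i>s).
\]
Indeed, for $e=(I-P_i)f$, \eqref{eq:commute} and \eqref{eq:fibre} give $D_{\hat P_i}(f)\ge\Pi[(1-\gamma_i^2)P_i(e^2)]$. It remains to note that $1-\gamma_i^2\ge1/\tau_i$ and $P_i(e^2)\le\osc(f)^2/4$. Condition \eqref{eq:wpi} also allows inner kernels with no spectral gap.

The next result extends the two-component comparison of \cite{GRW} to any number of components.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:wpi}. For a word $w=(i_1,\dots,i_N)$, put $\beta_w(s)=\sum_t\beta_{i_t}(s)$. Then, for all bounded $f$,
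\[
D_{P_w}(f)\le4s\,D_{\hat P_w}(f)+4\beta_w(s)\osc(f)^2 .
\]
\end{theorem}

\begin{proof}
Let $f_N=\hat f_N=f$, $f_{t-1}=P_{i_t}f_t$ and $\hat f_{t-1}=\hat P_{i_t}\hat f_t$. Put $e_t=(I-P_{i_t})\hat f_t$ and $\delta_t=\hat f_t-f_t$. By \eqref{eq:commute}, $\delta_{t-1}=P_{i_t}\delta_t+\hat P_{i_t}e_t$, and the two terms are orthogonal. Therefore
\[
\|\delta_{t-1}\|^2\le\|\delta_t\|^2-\|(I-P_{i_t})\delta_t\|^2+\|e_t\|^2 .
\]
Since $\delta_N=0$, summation gives $\sum_t\|(I-P_{i_t})\delta_t\|^2\le\sum_t\|e_t\|^2$. Thus
\[
D_{P_w}(f)=\sum_t\|(I-P_{i_t})f_t\|^2=\sum_t\|e_t-(I-P_{i_t})\delta_t\|^2\le4\sum_t\|e_t\|^2 .
\]
Apply \eqref{eq:wpi} to each $\hat f_t$. The result follows because $\osc(\hat f_t)\le\osc(f)$ and $\sum_tD_{\hat P_{i_t}}(\hat f_t)=D_{\hat P_w}(f)$.
\end{proof}

For $M\ge1$, let $d_M(k)=\sup_{\mu\le M\Pi}\sup_A|\mu P_w^k(A)-\Pi(A)|$, where $\mu$ ranges over probability measures. Define $\hat d_M(k)$ in the same way from $\hat P_w$.

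\begin{corollary}\label{cor:warm}
Assume \eqref{eq:wpi}. For all positive integers $k$ and $\ell$,
\[
\hat d_M(k\ell)^2\le M\Big[\tfrac14e^{-\ell/(4s)}+2d_2(k)+4k\beta_w(s)\Big].
\]
\end{corollary}

\begin{proof}
Let $f$ have mean zero and $\osc(f)\le1$. Put $u=P_w^kf$ and $\sigma=\operatorname{sign}(u)$. The probability measure $\mu$ with density $1+(\sigma-\Pi\sigma)/2$ satisfies $\mu\le2\Pi$ and $\mu u=\Pi|u|/2$. Since $|u|\le1$, we get $\|P_w^kf\|^2\le\Pi|u|\le2d_2(k)$.

Now fix a set $A$, and let $f_j=\hat P_w^{kj}(\mathbf 1_A-\Pi(A))$ and $x_j=\|f_j\|^2$. Theorem~\ref{thm:weak}, applied to $w$ repeated $k$ times, gives
\[
x_j-2d_2(k)\le D_{P_w^k}(f_j)\le4s(x_j-x_{j+1})+4k\beta_w(s).
\]
With $b=2d_2(k)+4k\beta_w(s)$, this reads $x_{j+1}-b\le(1-1/(4s))(x_j-b)$. As $x_0\le1/4$, we obtain $x_\ell\le b+e^{-\ell/(4s)}/4$. Finally, $(\mu f_\ell)^2\le\mu(f_\ell^2)\le Mx_\ell$ whenever $\mu\le M\Pi$.
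\end{proof}

To read this bound, choose $k$ with $d_2(k)\le\varepsilon^2/(6M)$. Then choose $s$ with $k\beta_w(s)\le\varepsilon^2/(12M)$. The hybrid sampler reaches accuracy $\varepsilon$ within $k\lceil4s\log(M/\varepsilon^2)\rceil$ sweeps. This is linear in the mixing time of the exact sampler and in a quantile of the local relaxation times. Neither sampler needs a spectral gap.

\section{Entropy and worst-case mixing}\label{sec:entropy}

On a finite space, an $L^2$ comparison bounds the worst-case mixing time only after paying a factor $\log(1/\Pi_{\min})$, where $\Pi_{\min}$ is the smallest mass of $\Pi$. This factor is typically of order $n$. We now reduce it to its logarithm.

Write $H(\mu)=\KL(\mu\,|\,\Pi)$. For $r\in[0,1]$, call a $\Pi$-invariant Mtk $K$ \emph{$r$-hypercontractive} if
\[
\Pi(f\,Kg)\le\|f\|_{1+r}\|g\|_{1+r}\qquad\text{for all }f,g\ge0 ,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\Pi)$. For example, if $\Pi$ is Gaussian and the updates are coordinate blocks, then $P_w$ is $\|P_w\|$-hypercontractive by Nelson's theorem \cite[Chapter 5]{Janson}. We assume that, for some $\theta\in[0,1)$,
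\begin{equation}\label{eq:sdpi}
\KL(\nu Q_{i,y}\,|\,\Pi_{i,y})\le\theta\,\KL(\nu\,|\,\Pi_{i,y})
\end{equation}
for all $i$, almost every $y$, and all $\nu\ll\Pi_{i,y}$. By convexity, \eqref{eq:sdpi} holds if $Q_{i,y}(x,\cdot)\ge(1-\theta)\Pi_{i,y}$ for $\Pi_{i,y}$-almost every $x$.

\begin{theorem}\label{thm:entropy}
Assume \eqref{eq:sdpi}, and let $w$ be a word such that $P_w$ is $r$-hypercontractive. Then, for every probability measure $\mu$,
\[
H(\mu\hat P_w)\le(r\oplus\theta)\,H(\mu).
\]
\end{theorem}

\begin{proof}
Let $w=(i_1,\dots,i_N)$, and assume $H(\mu)<\infty$. Put $\mu_0=\mu$ and $\mu_t=\mu_{t-1}\hat P_{i_t}$. Let $H_t=H(\mu_t)\le H_0$ and $\varphi_t=\df\mu_t/\df\Pi$. The map $\psi_{i_t}$ has the same law under $\mu_{t-1}$ and $\mu_t$. Let $J_t$ be the relative entropy of this law with respect to the law of $\psi_{i_t}$ under $\Pi$. The chain rule and \eqref{eq:sdpi} give $H_t-J_t\le\theta(H_{t-1}-J_t)$. Equivalently,
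\begin{equation}\label{eq:local}
H_t-J_t\le\frac{\theta}{1-\theta}\,(H_{t-1}-H_t).
\end{equation}

Let $\mathbb P$ be the law of the stationary exact chain $(X_0,\dots,X_N)$. We construct a second path law $\mathbb Q$ whose marginals are those of the hybrid chain. Under $\mathbb Q$, draw $X_0\sim\mu$. Given the past, draw $X_t$ from the conditional distribution of $\mu_t$ given that $\psi_{i_t}$ takes the value $\psi_{i_t}(X_{t-1})$. By induction, $X_t\sim\mu_t$ under $\mathbb Q$. The chain rule and \eqref{eq:local} give
\[
\KL(\mathbb Q\,|\,\mathbb P)=H_0+\sum_{t=1}^N(H_t-J_t)\le H_0+\frac{\theta}{1-\theta}\,(H_0-H_N).
\]
Let $Z=[\varphi_0(X_0)\varphi_N(X_N)]^{1/(1+r)}$. Hypercontractivity gives $\E_{\mathbb P}Z\le1$. By the variational inequality for relative entropy,
\[
\frac{H_0+H_N}{1+r}=\E_{\mathbb Q}\log Z\le\KL(\mathbb Q\,|\,\mathbb P)+\log\E_{\mathbb P}Z\le\KL(\mathbb Q\,|\,\mathbb P).
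\]
Combining the last two displays and rearranging gives $(1+r\theta)H_N\le(r+\theta)H_0$.
\end{proof}

Suppose now that $\X$ is finite with at least two points, all of positive mass. Define the uniform and total variation mixing times
\begin{align*}
t_\infty(K)&=\inf\Big\{k:\ \max_{x,x'}\big|K^k(x,x')/\Pi(x')-1\big|\le1/3\Big\},\\
t_{\mathrm{mix}}(K)&=\inf\Big\{k:\ \max_{x,A}|K^k(x,A)-\Pi(A)|\le1/4\Big\}.
\end{align*}

\begin{corollary}\label{cor:worst}
Under \eqref{eq:sdpi}, for every word $w$,
\[
t_{\mathrm{mix}}(\hat P_w)\le t_\infty(P_w)\,\Big\lceil\frac{3}{1-\theta}\log\Big(8\log\frac1{\Pi_{\min}}\Big)\Big\rceil .
\]
\end{corollary}

\begin{proof}
Let $k=t_\infty(P_w)$. By Lemma~\ref{lem:hyper} in Appendix~\ref{app:hyper}, $P_w^k$ is $\frac12$-hypercontractive. Theorem~\ref{thm:entropy} shows that $\hat P_w^k$ contracts $H$ by the factor $\frac12\oplus\theta\le e^{-(1-\theta)/3}$. A point mass has $H\le\log(1/\Pi_{\min})$. By Pinsker's inequality, it suffices to reduce $H$ to $1/8$.
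\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Random-walk Metropolis within Gibbs}

Let $\Pi$ have density proportional to $e^{-U}$ on $\R^n$, where $U$ is continuously differentiable and strictly convex in each coordinate separately. Joint convexity is not required. Let $v_i=v_i(x_{-i})$ be the conditional standard deviation of the $i$th coordinate. Let $Q_{i,x_{-i}}$ be the random-walk Metropolis kernel with a Gaussian proposal of standard deviation $\sigma_i=\sigma_i(x_{-i})>0$. The following lemma is deduced in Appendix~\ref{app:rwm} from a result of Secchi and Zanella \cite{SZ}.

\begin{lemma}\label{lem:rwm}
There is a universal constant $c_0$ such that one may take $\tau_i\le c_0\max\{\sigma_i/v_i,\ v_i^2/\sigma_i^2\}$.
\end{lemma}

Corollaries~\ref{cor:main} and~\ref{cor:average} then give the following.

\begin{proposition}\label{pro:rwm}
\begin{enumerate}[label=\textup{(\alph*)}]
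\item If $b^{-1}\le\sigma_i/v_i\le b$ for all $i$, then \eqref{eq:summary} holds for every scan with $\Lambda=c_0b^2$.
\item Suppose instead that each $\sigma_i$ is constant, the scan is deterministic, and $\trel(T)<\infty$. Let $q\in(2,\infty)$ and $p=q/(q-2)$. If $\Pi(v_i^{2p}+v_i^{-p})<\infty$ for all $i$, then $\var_{\hat T}(f)<\infty$ for every $f\in L^q(\Pi)$.
\end{enumerate}
\end{proposition}

For a concrete case, let $\Pi$ be Gaussian, and scale its precision matrix $\Omega$ to have unit diagonal. Suppose that $\sum_j|\Omega_{ij}|\le R$ for all $i$, and take $\sigma_i=1$. The lower triangular part of $\Omega$ has norm at most $R$. So \eqref{eq:gaussgap} below gives $1-\|T\|^2\ge\lambda_{\min}(\Omega)/R^2$ for the deterministic scan in any order. Hence the Metropolis-within-Gibbs sweep satisfies
\[
1-\|\hat T\|\ge\frac{\lambda_{\min}(\Omega)}{2c_0R^2}.
\]
For a stationary autoregression of order one with a fixed coefficient, this is independent of $n$. Inequality \eqref{eq:previous} gives only order $n^{-2}$.

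Condition (B) is useful even when nothing is known about the conditionals. Let $\Pi$ have any positive density $\pi$ on $\R^d$, and update each block with a Gaussian random-walk proposal. We compare the Metropolis rule with Barker's rule, which accepts with probability $\pi(x')/(\pi(x)+\pi(x'))$. Barker's probability is between one half of the Metropolis probability and all of it, so the Dirichlet forms are ordered in the same way. Both updates are positive semi-definite by the argument of \cite[Lemma 3.1]{Bax}. Indeed, the Gaussian kernel and the kernels $\min\{a,b\}$ and $ab/(a+b)$ on $(0,\infty)$ are positive semi-definite, and rejection contributes a nonnegative multiplication operator. Thus (B) holds with $C=1/2$. For every target and every scan, the two samplers have gaps and variances within a factor $3$ of each other. The case of a single kernel is treated in \cite{LR}.

\subsection{Scans with blocked updates}

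Let $\X$ be a product space, and let $B_1,\dots,B_n$ be sets of coordinates, which may overlap. Let $P_i$ resample the block $B_i$ from its conditional distribution. Let $Q_{i,y}$ be one deterministic sweep of single-site Gibbs updates through $B_i$, given the values $y$ outside $B_i$. This kernel is non-reversible in general. Then $T=P_1\cdots P_n$ is a blocked scan, and $\hat T$ is the single-site scan that passes through $B_1,\dots,B_n$ in turn.

If each within-block sweep has norm at most $C<1$, then \eqref{eq:summary} holds. Blocking can therefore neither help nor harm by more than a factor determined inside the blocks, however many blocks there are and however strongly they interact. This is a deterministic-scan counterpart of \cite[Section 6.2]{QJW}.

\subsection{Metropolis scans for spin systems}

Let $\Pi$ be any distribution on $\{1,\dots,q\}^n$ that is not a point mass, and let $\X$ be its support. Hard constraints are allowed. The exact sampler is the heat-bath scan. The Metropolis update proposes a uniform spin from $\{1,\dots,q\}$. If $\nu$ is the conditional law at the updated site, then for spins $a,b$ in its support,
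\[
Q(a,b)\ge q^{-1}\min\{1,\nu(b)/\nu(a)\}\ge q^{-1}\nu(b).
\]
So $Q$ is a mixture of $\nu$, with weight $1/q$, and a $\nu$-invariant kernel. Both (A) and \eqref{eq:sdpi} hold with $C=\theta=1-1/q$.

\begin{proposition}
For every scan, the Metropolis and heat-bath samplers satisfy \eqref{eq:summary} with $\Lambda=2q-1$. For the deterministic scan in any order,
\[
t_{\mathrm{mix}}(\hat T)\le t_\infty(T)\,\big\lceil3q\log\big(8\log(1/\Pi_{\min})\big)\big\rceil .
\]
\end{proposition}

When $\log(1/\Pi_{\min})$ is polynomial in $n$, the last factor is $O(q\log n)$. The order $\log n$ is necessary. For independent Bernoulli$(1/3)$ spins, $t_\infty(T)=1$. After $k$ Metropolis sweeps from the all-ones state, the spins are independent with mean $\frac13+\frac23\cdot4^{-k}$. Their sum distinguishes this law from $\Pi$ until $4^k$ is of order $\sqrt n$.

\section{Discussion}\label{sec:discussion}

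The proof of Theorem~\ref{thm:main} uses only Hilbert space structure. It applies equally to inexact subspace corrections, and to moment operators of random circuits in which Haar-distributed gates are replaced by gates with a local spectral gap; compare \cite{Yada}.

Some questions remain open. We compare the norms of all powers of $T$ and $\hat T$, and hence their relaxation times. We make no claim about the ratio of the gaps defined through the spectral radius. Theorem~\ref{thm:entropy} assumes hypercontractivity of the exact sweep, and we do not know whether entropy contraction would suffice. Its assumption \eqref{eq:sdpi} also excludes random-walk Metropolis steps for a Gaussian conditional, which need a long time to return from far in the tails. For such inner kernels, only Sections~\ref{sec:main} and~\ref{sec:nonuniform} apply.

Finally, it is asked in \cite[Section 7]{QJW} whether two vectors of selection probabilities are always ranked in the same order by the exact and hybrid random scans. They are not. Take two independent nondegenerate components, with $\hat P_1=(I+P_1)/2$ and $\hat P_2=P_2$. The exact gap is $\min\{p_1,p_2\}$ and the hybrid gap is $\min\{p_1/2,p_2\}$. The vector $(\frac12,\frac12)$ is better than $(\frac23,\frac13)$ for the first sampler and worse for the second.

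\appendix

\section{Proof of Proposition~\ref{pro:sharp}}\label{app:sharp}

After translating and scaling the coordinates, we may write $\Pi=\mathrm N(0,\Omega^{-1})$ with $\Omega=I+L+L^\top$ and $L$ strictly lower triangular. For $\alpha\in(-1,1)$, use Adler's update \cite{Adler},
\[
x_i'=\bar x_i+\alpha(x_i-\bar x_i)+\sqrt{1-\alpha^2}\,\xi_i,
\]
where $\bar x_i$ is the conditional mean and $\xi_i$ is standard normal. This inner kernel is reversible with eigenvalues $\alpha^j$, $j\ge0$. It has norm $|\alpha|$, it is positive semi-definite if $\alpha\ge0$, and it is exact if $\alpha=0$. Put
\[
\lambda=\frac{1+\alpha}{1-\alpha},\qquad G_\alpha=\frac{1}{1-\alpha}\,I+L=\frac{\lambda+1}{2}\,I+L .
\]
One sweep from $x$ to $x'$ then satisfies
\begin{equation}\label{eq:sor}
G_\alpha(x'-x)=-\Omega x+\sqrt\lambda\,\xi,\qquad \xi\sim\mathrm N(0,I).
\end{equation}

(a) Sum \eqref{eq:sor} over $k$ sweeps. The left side telescopes and stays bounded in $L^2$. Hence $f(x)=b^\top x$ has asymptotic variance $\lambda|\Omega^{-1}b|^2$; see also \cite{GH}. Take $\alpha=\pm C$ and compare with $\alpha=0$.

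(b) The maximal correlation of two jointly Gaussian vectors is attained by linear functions \cite[Chapter 10]{Janson}, so the same is true of $\|\hat T\|$. For $f(x)=b^\top x$, we have $\|f\|^2=b^\top\Omega^{-1}b$. By \eqref{eq:sor}, $D_{\hat T}(f)=\lambda|G_\alpha^{-\top}b|^2$. Minimizing the ratio over $b$ gives
\begin{equation}\label{eq:gaussgap}
1-\|\hat T\|^2=\frac{\lambda}{\kappa_\alpha^2},\qquad
\kappa_\alpha=\|G_\alpha\Omega^{-1/2}\|=\sup_{u\ne0}\frac{|G_\alpha u|}{(u^\top\Omega u)^{1/2}} .
\end{equation}
Take $\alpha=C$, so that $\lambda=\Lambda$. In both examples below, $\|T\|$ and $\|\hat T\|$ tend to $1$. The ratio of the gaps therefore has the same limit as $\Lambda\kappa_0^2/\kappa_C^2$.

First let $L=-V/2$, where $V$ is the lower shift matrix. This target is also used in \cite{Kwon}, for a different comparison. Here $G_\alpha=\frac\lambda2I+\frac12(I-V)$ and $|(I-V)u|^2\le2u^\top\Omega u$. Hence $|\kappa_\alpha-\frac\lambda2\lambda_{\min}(\Omega)^{-1/2}|\le1$. Since $\lambda_{\min}(\Omega)=1-\cos(\pi/(n+1))\to0$, we get $\kappa_C/\kappa_0\to\Lambda$. The ratio of the gaps tends to $\Lambda^{-1}$.

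Next let $\Omega=(I+\mathbf1\mathbf1^\top)/2$ and $n=2m$. Since $|u|^2\le2u^\top\Omega u$, we have $|\kappa_C-\kappa_0|\le\sqrt2\,C/(1-C)$. Let $u$ consist of $m$ entries equal to $1$ followed by $m$ entries equal to $-1$. Then $u^\top\Omega u=m$, and $(G_0u)_i\ge i/2$ for $i\le m$. So $\kappa_0^2\ge m^2/12\to\infty$. Hence $\kappa_C/\kappa_0\to1$, and the ratio of the gaps tends to $\Lambda$. \qed

\section{A technical lemma}\label{app:hyper}

\begin{lemma}\label{lem:hyper}
Suppose that a $\Pi$-invariant Mtk $K$ has a density $\kappa(x,x')$ with respect to $\Pi$, and that $|\kappa-1|\le1/3$. Then $K$ is $\frac12$-hypercontractive.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to consider $f,g\ge0$ with $\Pi f=\Pi g=1$. The function $\kappa-1$ integrates to zero in each variable. Hence
\[
\Pi(f\,Kg)\le1+\tfrac13\|f-1\|_1\|g-1\|_1\le\Big(1+\tfrac13\|f-1\|_1^2\Big)^{1/2}\Big(1+\tfrac13\|g-1\|_1^2\Big)^{1/2}.
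\]
Jensen's and Pinsker's inequalities give $\log\Pi(f^{3/2})\ge\frac12\Pi(f\log f)\ge\frac14\|f-1\|_1^2$. Therefore $\|f\|_{3/2}^2\ge\exp(\frac13\|f-1\|_1^2)\ge1+\frac13\|f-1\|_1^2$. The same holds for $g$.
\end{proof}

\section{Proof of Lemma~\ref{lem:rwm}}\label{app:rwm}

Let $\pi$ be one of the conditional densities, and let $v$ be its standard deviation. With proposal standard deviation $\sigma$, the random-walk Metropolis kernel is positive semi-definite \cite[Lemma 3.1]{Bax}. Its Dirichlet form is
\[
\Dir_\sigma(f)=\frac12\,\E\int\min\{\pi(x),\pi(x+\sigma\xi)\}\,[f(x+\sigma\xi)-f(x)]^2\,\df x,\qquad\xi\sim\mathrm N(0,1).
\]
We use the following consequence of \cite[Theorem 1(b)]{SZ} and Cheeger's inequality. There is a universal $c\in(0,1]$ such that $\Dir_v(f)\ge c\var_\pi(f)$ for every density on $\R$ with a continuously differentiable, strictly convex potential.

If $\sigma\ge v$, the proposal density with scale $\sigma$ is at least $v/\sigma$ times the one with scale $v$. Hence $\Dir_\sigma\ge(v/\sigma)\Dir_v$.

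If $\sigma<v$, let $k=\lceil v/\sigma\rceil$, so that $v\le k\sigma\le2v$. Split a step of size $k\sigma\xi$ into $k$ equal steps. By unimodality, the value of $\pi$ at each intermediate point is at least its minimum over the two endpoints. The Cauchy--Schwarz inequality and translation of $x$ then give $\Dir_{k\sigma}\le k^2\Dir_\sigma$. By the first case, $\Dir_{k\sigma}\ge\Dir_v/2$. So $\Dir_\sigma\ge\sigma^2\Dir_v/(8v^2)$.

We may therefore take $\gamma_i=1-(c/8)\min\{v_i/\sigma_i,\ \sigma_i^2/v_i^2\}$. Since $\tau_i\le2/(1-\gamma_i)$, the lemma holds with $c_0=16/c$. \qed

\end{document}
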